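\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Colour alignment, planar flows, and absorbing forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $m$ people hold $n$ balls each, and that there are $m$ balls of each of $n$ colours. A conjecture of Petrov, which strengthens a question of Higgins on finite regular semigroups, says that one round of disjoint swaps can give everyone a ball of every colour. Recent work of Bogdanov, Petrov, Sadovnichiy and Ushakov implies this when the graph recording who holds which colours is a forest. We prove it when this graph can be drawn in the plane with all the people, or all the colours, on one face. More generally, the distribution may be arbitrary inside groups of people who are linked by pairs sharing enough balls.

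When each colour has at most two holders, we prove the conjecture for $n\le m$, and show that the case $n>m$ is equivalent to the whole conjecture. We do not settle the conjecture in general. Some open problems are listed at the end.
\end{abstract}

\section{Introduction}

Let $I$ be a set of $m$ \emph{people} and $\Lambda$ a set of $n$ \emph{colours}. An \emph{$(m,n)$-distribution} is an $I\times\Lambda$ matrix $X$ of non-negative integers with row sums $n$ and column sums $m$. We regard it as a set $\Omega$ of $mn$ \emph{balls}, in which the ball $\omega$ has a holder $h(\omega)$ and a colour $c(\omega)$, and person $i$ holds $X_{i\lambda}$ balls of colour $\lambda$. The \emph{support} $\Gamma(X)$ is the bipartite graph on $I\cup\Lambda$ in which $i$ is joined to $\lambda$ if $X_{i\lambda}>0$. In this case $i$ is a \emph{holder} of $\lambda$.

An \emph{alignment} of $X$ is a permutation $\theta$ of $\Omega$, with $\theta^2=1$, such that
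\[
\omega\mapsto(h(\omega\theta),c(\omega))\quad\mbox{is a bijection from $\Omega$ to $I\times\Lambda$.}
\]
Thus the $2$-cycles of $\theta$ are disjoint swaps, after which each person has exactly one ball of each colour. If there is an alignment, we call $X$ \emph{alignable}. Replacing $\omega$ by $\omega\theta$ shows that $X$ is alignable if and only if its transpose is. Our subject is the following conjecture of Petrov \cite{bpsu}, also known as the colour alignment problem \cite{higgins23}.

\begin{conj}
Every distribution is alignable.
\end{conj}

We say that a graph whose vertex set contains $I$ is \emph{$I$-outerplanar} if it remains planar when a new vertex is joined to every member of $I$. Informally, the people can sit round a table on which the rest of the graph is drawn without crossings.

\begin{theorem}\label{t:planar}
If $\Gamma(X)$ is $I$-outerplanar or $\Lambda$-outerplanar, then $X$ is alignable. In particular, every distribution with outerplanar support is alignable.
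\end{theorem}

Planarity can be dispensed with wherever people share enough balls. The \emph{bond} between distinct people $i$ and $j$ is
\[
\sum_\lambda\min(X_{i\lambda},X_{j\lambda}),
\]
summed over the colours whose holders are precisely $i$ and $j$. The pair $\{i,j\}$ is \emph{strong} if its bond is at least $2m$. For example, four colours divided equally between $i$ and $j$ suffice.

Given a forest $F$ with vertex set $I$, call a colour \emph{internal} if all its holders lie in one component of $F$, and \emph{external} otherwise. Let $\Gamma_F(X)$ be obtained from $\Gamma(X)$ by deleting the internal colours and adding the edges of $F$. Our main result puts no restriction on the internal colours, beyond the existence of the strong pairs.

\begin{theorem}\label{t:main}
Let $X$ be an $(m,n)$-distribution. Suppose that there is a forest $F$ on $I$, all of whose edges are strong pairs, such that $\Gamma_F(X)$ is $I$-outerplanar. Then $X$ has an alignment in which every two people make either $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ swaps with each other.
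\end{theorem}

Theorem~\ref{t:planar} is the case in which $F$ has no edges, applied to $X$ or its transpose. At the other extreme, $F$ is a spanning tree and there are no external colours.

\begin{corollary}\label{c:tree}
If the strong pairs form a connected graph on $I$, then $X$ is alignable.
\end{corollary}

These results do not cover all distributions. The next theorem shows that the entire difficulty is already present in distributions which are very nearly sorted by colour.

\begin{theorem}\label{t:two}
\begin{enumerate}
\item[(a)] If $n\le m$ and each colour has at most two holders, then $X$ is alignable.
\item[(b)] Let $Y$ be any $(a,b)$-distribution, and put $m=a+b$ and $n=b(m-1)$. There is an $(m,n)$-distribution $X$, in which each colour has at least $m-1$ of its balls with one person, such that $X$ is alignable if and only if $Y$ is.
\end{enumerate}
\end{theorem}

Distributions with $b=1$ are trivially alignable, and $b\ge2$ gives $n>m$ in (b). So the conjecture is equivalent to the assertion that (a) also holds for $n>m$.

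\medskip

The background to these results lies in semigroup theory. A \emph{permutation matching} of a finite regular semigroup is a permutation taking each element to one of its inverses. Higgins \cite{higgins14,higgins18,higgins23} asked whether a semigroup with such a matching must have one which is an involution. For a $\mathcal{D}$-class with $m$ $\mathcal{R}$-classes and $n$ $\mathcal{L}$-classes, a permutation matching gives an $(m,n)$-distribution supported on the positions of the idempotents. An alignment of any such distribution gives an involution matching.

Higgins's question was recently answered by Bogdanov, Petrov, Sadovnichiy and Ushakov \cite{bpsu}, who also study Petrov's conjecture. For that question one is free to change the distribution, and they change it until its support is a forest. They then number the balls consecutively at each row and column. Since a matrix supported on a forest is determined by its row and column sums, their theorem implies that distributions with forest support are alignable. In the conjecture the distribution is prescribed, so its cycles cannot be removed, and it is with these that we are concerned.

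Our Lemma~\ref{l:planar} extends the consecutive numbering of \cite{bpsu} across cycles, by means of Tutte's duality between flows and face colourings \cite{tutte}. The cyclic intervals which occur there are also related to the theorem of van den Heuvel and Thomass\'e on cyclic orderings of matroids \cite{ht}. That theorem controls which sets can be matched, but not how often each edge is used.

\medskip

The paper is arranged as follows. Section~\ref{s:addr} translates alignments into symmetric matrices, and defines the matrix at which we aim. Section~\ref{s:planar} deals with planar supports. Section~\ref{s:absorb} shows how strong pairs absorb the remaining colours, and proves Theorem~\ref{t:main}. Theorem~\ref{t:two} is proved in Section~\ref{s:two}, and Section~\ref{s:prob} contains some problems.

\section{Addresses and symmetric matrices}\label{s:addr}

We will need to treat the colours a few at a time. By a \emph{partial distribution} we mean a non-negative integer matrix with rows indexed by $I$ and all column sums equal to $m$. Its balls and its support are defined as before.

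\begin{defn}
An \emph{addressing} of a partial distribution is a map $\alpha$ from its balls to $I$ which is bijective on the balls of each colour. The \emph{matrix} of the addressing is the $I\times I$ matrix $M$ given by
\[
M(i,j)=|\{\omega: h(\omega)=i,\ \alpha(\omega)=j\}|.
\]
\end{defn}

For any matrix $M$ with rows indexed by $I$, and any $D\subseteq I$, we write $M(D,j)=\sum_{i\in D}M(i,j)$. Similarly, $X(D,L)$ is the number of balls held in $D$ whose colours lie in the set $L$.

\begin{lemma}\label{l:sym}
A distribution is alignable if and only if it has an addressing whose matrix $M$ is symmetric. The alignment can then be chosen so that distinct people $i$ and $j$ make $M(i,j)$ swaps.
\end{lemma}

\begin{proof}
If $\theta$ is an alignment, put $\alpha(\omega)=h(\omega\theta)$. This is an addressing. The balls counted by $M(i,j)$ are mapped by $\theta$ onto those counted by $M(j,i)$.

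Conversely, suppose that $M$ is symmetric. For $i\ne j$, pair the balls counted by $M(i,j)$ with those counted by $M(j,i)$, and fix the balls counted by the diagonal entries. This defines $\theta$ with $\theta^2=1$ and $h(\omega\theta)=\alpha(\omega)$ for all $\omega$. So $\theta$ is an alignment.
\end{proof}

We now construct a particular symmetric matrix. Suppose that the people have been numbered $0,\ldots,m-1$. Write $g=\gcd(m,n)$, $m=gm'$ and $n=gn'$, and define
\[
\tau(j)=-jn+\lfloor j/m'\rfloor\in\Z/m\Z,
\]
\[
K(i,j)=|\{x\in\Z:0\le x<n,\ in+x\equiv\tau(j)\pmod m\}|.
\]

\begin{lemma}\label{l:K}
The map $\tau:I\to\Z/m\Z$ is a bijection. The matrix $K$ is symmetric, its row sums are $n$, and its entries are $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$.
\end{lemma}

\begin{proof}
As $j$ runs through $m'$ consecutive integers, $-jn$ runs through the multiples of $g$ in $\Z/m\Z$. Since $\lfloor j/m'\rfloor$ takes the values $0,\ldots,g-1$, it follows that $\tau$ is a bijection. The assertions about row sums and entries are then immediate.

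Put $r=\lfloor j/m'\rfloor$. Any $x$ counted by $K(i,j)$ is congruent to $r$ modulo $g$. Writing $x=gy+r$, we obtain
\[
K(i,j)=|\{y\in\Z:0\le y<n',\ y\equiv-(i+j)n'\pmod{m'}\}|,
\]
which depends only on $i+j$.
\end{proof}

\section{Planar supports}\label{s:planar}

In this section the row sums are prescribed only modulo $m$. This extra freedom will be needed in Section~\ref{s:absorb}.

\begin{lemma}\label{l:planar}
Let $Y$ be a partial distribution whose support is $I$-outerplanar and whose row sums are all congruent to $n$ modulo $m$. Then there are a numbering of the people and an addressing of $Y$ with matrix
\[
M(i,j)=K(i,j)+c_i,
\]
where the integer $c_i$ does not depend on $j$.
\end{lemma}

\begin{proof}
Add a vertex $\infty$ joined to all the people, and draw the resulting connected graph in the plane. Number the people $0,\ldots,m-1$ in the anticlockwise order of their edges at $\infty$. Let $n_i$ be the sum of row $i$ of $Y$. Direct the edges from $\infty$ to the people and from the people to the colours, and give them the weights
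\[
\phi(\infty i)=n_i,\qquad\phi(i\lambda)=Y_{i\lambda}.
\]

Modulo $m$, this is a flow. Indeed, it is conserved exactly at each person, the weight entering each colour is $m$, and the weight leaving $\infty$ is a multiple of $m$. The edges crossed by a cycle of the dual graph form a cut, and the net flow across a cut is zero. Hence there is a function $p$ from the faces to $\Z/m\Z$ such that
\[
p(\ell(e))=p(r(e))+\phi(e)
\]
for each edge $e$, where $\ell(e)$ and $r(e)$ are the faces on its left and right. (This is the duality of \cite{tutte}.) We normalise $p$ to be zero on the right of the edge from $\infty$ to person $0$.

To each edge $e$ attach the list of residues
\[
J(e)=\bigl(p(r(e)),\ p(r(e))+1,\ \ldots,\ p(r(e))+\phi(e)-1\bigr).
\]
If $\ell(e)=r(e')$, then $J(e')$ begins with the residue following the end of $J(e)$. We apply this at the three kinds of vertex.

At $\infty$, the face on the left of $\infty i$ is on the right of the next edge in anticlockwise order. So $J(\infty i)$ begins at $n_0+\cdots+n_{i-1}\equiv in$.

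At a colour $\lambda$, all edges point inwards, and their lists follow one another in clockwise order. The total length is $m$, so each residue occurs exactly once in these lists. We may therefore address the $Y_{i\lambda}$ balls of colour $\lambda$ held by $i$ to the people $j$ for which $\tau(j)$ occurs in $J(i\lambda)$. This defines an addressing of $Y$.

At a person $i$, take the outgoing edges in anticlockwise order, starting after the incoming edge $\infty i$. The first has the same face on its right as $\infty i$ has, and their lists follow one another, with total length $n_i$. So the concatenation of these lists is $J(\infty i)$. It follows that
\[
M(i,j)=|\{x:0\le x<n_i,\ in+x\equiv\tau(j)\pmod m\}|=K(i,j)+\frac{n_i-n}{m},
\]
as required.
\end{proof}

If $Y$ is itself an $(m,n)$-distribution, then $c_i=0$ for all $i$. So Lemmas~\ref{l:sym}--\ref{l:planar} already prove Theorem~\ref{t:planar}.

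\section{Absorbing forests}\label{s:absorb}

The proof of Theorem~\ref{t:main} needs two more lemmas. The first addresses an arbitrary set of colours with a small error, and the second shows that a strong pair can correct such an error.

Let $F$ be a forest on $I$, with a root chosen in each component. We write $i^*$ for the parent of a non-root vertex $i$, and $D_i$ for the set consisting of $i$ and its descendants. Any matrix $M$ with rows indexed by $I$ is determined by the sums $M(D_i,j)$, since $D_i\setminus\{i\}$ is the disjoint union of the sets $D_k$ with $k^*=i$.

Call an integer-valued function on $I$ \emph{level} if any two of its values differ by at most $1$. The next lemma is a form of de Werra's theorem on balanced edge colourings \cite{dewerra}, and the proof is the usual rounding argument, as in \cite{baranyai}.

\begin{lemma}\label{l:level}
Every partial distribution has an addressing whose matrix $M$ has the property that $j\mapsto M(D_i,j)$ is level for every $i\in I$.
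\end{lemma}

\begin{proof}
Choose integers $u_i$ such that the number of balls held in $D_i$ lies between $u_im$ and $(u_i+1)m$. We assign the addresses one at a time. Suppose that $k\ge1$ addresses remain, that each colour has $k$ unaddressed balls, and that the number $L_i$ of unaddressed balls held in $D_i$ satisfies
\begin{equation}\label{e:inv}
u_ik\le L_i\le(u_i+1)k.
\end{equation}

Form a network with an arc from a source to each colour, an arc from $c(\omega)$ to $h(\omega)$ for each unaddressed ball $\omega$, and an arc from each person to its parent, or to a sink if it is a root. Giving these arcs the values $1$, $1/k$ and $L_i/k$ respectively defines a flow. By the integrality theorem for flows, we can round each value up or down to obtain an integral flow.

The ball arcs with value $1$ contain exactly one ball of each colour. Give these balls the next address. The number of them held in $D_i$ is $\lfloor L_i/k\rfloor$ or $\lceil L_i/k\rceil$, and so is $u_i$ or $u_i+1$. If $L_i=u_ik$ it is $u_i$, and if $L_i=(u_i+1)k$ it is $u_i+1$. So (\ref{e:inv}) is preserved, with $k-1$ in place of $k$. At the end, $M(D_i,j)\in\{u_i,u_i+1\}$ for all $i$ and $j$.
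\end{proof}

We use the Gale--Ryser theorem \cite{gale,ryser} in the following form. Let $x_\lambda$ $(\lambda\in L)$ be integers between $0$ and $m$, and let $v:I\to\Z$ satisfy $\sum_jv(j)=\sum_\lambda x_\lambda$. Then there are sets $P_\lambda\subseteq I$ with $|P_\lambda|=x_\lambda$, such that each $j$ lies in exactly $v(j)$ of them, if and only if
\begin{equation}\label{e:gr}
\sum_{j\in P}v(j)\le\sum_{\lambda\in L}\min(x_\lambda,|P|)\qquad\mbox{for all }P\subseteq I.
\end{equation}
(The inequalities with $|P|=m-1$ imply that $v$ is non-negative.)

\begin{lemma}\label{l:absorb}
Let $x_\lambda$ $(\lambda\in L)$ be integers between $0$ and $m$ with
\[
\sum_{\lambda\in L}\min(x_\lambda,m-x_\lambda)\ge2m.
\]
Let $v$ be the difference of two level functions, with $\sum_jv(j)=\sum_\lambda x_\lambda$. Then there are sets $P_\lambda\subseteq I$ with $|P_\lambda|=x_\lambda$ such that each $j\in I$ lies in exactly $v(j)$ of them.
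\end{lemma}

\begin{proof}
We verify (\ref{e:gr}) for a set $P$ of size $p$. We may assume that $0<p<m$. Put $\Delta=p(m-p)/m$.

Let $u$ be a level function which takes its largest value at $t$ points. Then
\[
\sum_{j\in P}u(j)-\frac pm\sum_{j\in I}u(j)\le\min(p,t)-\frac{pt}m\le\Delta.
\]
The negative of a level function is level. So applying this twice gives
\begin{equation}\label{e:upper}
\sum_{j\in P}v(j)\le\frac pm\sum_\lambda x_\lambda+2\Delta.
\end{equation}

On the other hand, for $0\le x\le m$ the quantity $\min(x,p)-xp/m$ equals $\Delta x/p$ if $x\le p$, and equals $\Delta(m-x)/(m-p)$ if $x\ge p$. In either case it is at least $\Delta\min(x,m-x)/m$. Summing over $x=x_\lambda$, we find that
\[
\sum_\lambda\min(x_\lambda,p)\ge\frac pm\sum_\lambda x_\lambda+2\Delta.
\]
Together with (\ref{e:upper}), this proves (\ref{e:gr}).
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{t:main}]
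By Lemmas~\ref{l:sym} and~\ref{l:K}, it is enough to find a numbering of the people and an addressing of $X$ with matrix $K$.

Choose roots for $F$, and divide the colours into three kinds. Let $\Lambda_{\rm ext}$ be the set of external colours. For each non-root $i$, let $\Lambda_i$ be the set of colours whose holders are precisely $i$ and $i^*$. Let $\Lambda_{\rm int}$ consist of the remaining internal colours. We address these in the order $\Lambda_{\rm ext}$, $\Lambda_{\rm int}$, $\Lambda_i$.

\medskip\noindent\emph{Step 1: the external colours.}
For each non-root $i$, choose $\beta_i$ with $0\le\beta_i<m$ and
\[
\beta_i\equiv n|D_i|-X(D_i,\Lambda_{\rm ext})\pmod m.
\]
Introduce a temporary colour $\nu_i$, of which $i$ holds $\beta_i$ balls and $i^*$ holds $m-\beta_i$. Let $Y$ be the partial distribution consisting of the external and the temporary colours. Its support is a subgraph of the graph obtained from $\Gamma_F(X)$ by subdividing each edge of $F$, so it is $I$-outerplanar.

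We claim that $D_i$ holds $n|D_i|$ balls of $Y$, modulo $m$, for every $i$. A temporary colour $\nu_k$ with $k\ne i$ has either all or none of its balls in $D_i$. So for a non-root $i$ the claim follows from the choice of $\beta_i$. If $i$ is a root, then each internal colour also has all or none of its balls in $D_i$. Thus $X(D_i,\Lambda_{\rm ext})\equiv n|D_i|$, and the claim holds again. By subtraction, all row sums of $Y$ are congruent to $n$ modulo $m$.

Apply Lemma~\ref{l:planar} to $Y$. This fixes the numbering of the people, and hence $K$. Let $E$ be the matrix of the resulting addressing of the external colours alone, and put
\[
w_i(j)=K(D_i,j)-E(D_i,j).
\]
Up to an additive constant, $w_i(j)$ is the number of temporary balls held in $D_i$ and addressed to $j$. Each $\nu_k$ with $k\ne i$ contributes a constant to this number, while $\nu_i$ contributes $0$ or $1$. So $w_i$ is level, and it is constant if $i$ is a root. We now discard the temporary colours.

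\medskip\noindent\emph{Step 2: the colours in $\Lambda_{\rm int}$.}
Address these colours using Lemma~\ref{l:level}, and let $N$ be the matrix obtained. Each function $j\mapsto N(D_i,j)$ is level.

\medskip\noindent\emph{Step 3: the strong pairs.}
Let $i$ be a non-root, and put
\[
\gamma_i=\sum_{k\in D_i\setminus\{i\}}|\Lambda_k|,\qquad
v_i(j)=w_i(j)-N(D_i,j)-\gamma_i.
\]
Then $v_i$ is a difference of two level functions. A colour in $\Lambda_k$, with $k\ne i$, has all its balls in $D_i$ if $k\in D_i$, and none otherwise. Since $K$ has row sums $n$, it follows that
\[
\sum_jv_i(j)=n|D_i|-X(D_i,\Lambda_{\rm ext})-X(D_i,\Lambda_{\rm int})-m\gamma_i
=\sum_{\lambda\in\Lambda_i}X_{i\lambda}.
\]

The pair $\{i,i^*\}$ is strong, so Lemma~\ref{l:absorb} applies to $v_i$ and the numbers $X_{i\lambda}$ for $\lambda\in\Lambda_i$. For each such $\lambda$, address the balls held by $i$ to the members of $P_\lambda$, and those held by $i^*$ to the other people. The sets $\Lambda_i$ are disjoint, so this can be done for all non-roots $i$ independently.

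\medskip
Now all balls of $X$ have been addressed. Let $M$ be the matrix of this addressing. For a non-root $i$ we have
\[
M(D_i,j)=E(D_i,j)+N(D_i,j)+\gamma_i+v_i(j)=K(D_i,j).
\]
If $i$ is a root, then $M(D_i,j)-E(D_i,j)$ is the number of internal colours held in $D_i$, so it does not depend on $j$. Neither does $K(D_i,j)-E(D_i,j)=w_i(j)$. Both $M$ and $K$ have row sums $n$, so these two constants are equal. Thus $M(D_i,j)=K(D_i,j)$ for all $i$ and $j$, whence $M=K$.
\end{proof}

\section{Colours with two holders}\label{s:two}

\begin{proof}[Proof of Theorem~\ref{t:two}]
(a) Consider a component of $\Gamma(X)$ with $m_0$ people and $n_0$ colours. Counting its balls gives $m_0n=n_0m$, so that $n_0\le m_0$. It has at most $2n_0\le m_0+n_0$ edges, and therefore at most one cycle. So $\Gamma(X)$ is outerplanar, and Theorem~\ref{t:planar} applies.

\medskip
(b) Let $S$ be the set of $a$ people of $Y$, and $T$ its set of $b$ colours. In the rest of the proof, $\omega$ denotes a ball of $Y$, with holder $h(\omega)\in S$ and colour $c(\omega)\in T$.

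The people of $X$ form the disjoint union $I=S\cup T$. Its colours are as follows:
\begin{itemize}
\item for each $\omega$, one colour of which $h(\omega)$ holds $m-1$ balls and $c(\omega)$ holds a single ball, which we call its \emph{stray};
\item for each $t\in T$, another $b-1$ colours held entirely by $t$.
\end{itemize}
There are $ab+b(b-1)=n$ colours. A person in $S$ holds $b(m-1)=n$ balls, and a person in $T$ holds $a+(b-1)m=n$ balls. So $X$ is an $(m,n)$-distribution of the required form.

The matrix $M$ of an addressing of $X$ depends only on the addresses of the strays, and these can be chosen arbitrarily. Let $\alpha(\omega)\in I$ be the address of the stray belonging to $\omega$. For $s\in S$, $t\in T$ and $j\in I$, put
\[
A(s,j)=|\{\omega:h(\omega)=s,\ \alpha(\omega)=j\}|,\qquad
C(t,j)=|\{\omega:c(\omega)=t,\ \alpha(\omega)=j\}|.
\]
Then $M(s,j)=b-A(s,j)$ and $M(t,j)=b-1+C(t,j)$. By Lemma~\ref{l:sym}, $X$ is alignable if and only if $\alpha$ can be chosen so that
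\begin{equation}\label{e:three}
A(s,s')=A(s',s),\qquad C(t,t')=C(t',t),\qquad A(s,t)+C(t,s)=1
\end{equation}
for all $s,s'\in S$ and $t,t'\in T$.

Suppose that $Y$ has an alignment $\theta$, and put $\alpha(\omega)=h(\omega\theta)$. Then $A(s,s')=A(s',s)$ and $C(t,s)=1$, while $A(s,t)=C(t,t')=0$. So (\ref{e:three}) holds.

Conversely, suppose that $\alpha$ satisfies (\ref{e:three}). We define a permutation $\theta$ of the balls of $Y$, with $\theta^2=1$, separately on $\alpha^{-1}(S)$ and on $\alpha^{-1}(T)$. On the first set, pair the balls counted by $A(s,s')$ with those counted by $A(s',s)$ for $s\ne s'$, and fix the others. On the second, pair the balls counted by $C(t,t')$ with those counted by $C(t',t)$ for $t\ne t'$, and fix the others. Thus
\[
h(\omega\theta)=\alpha(\omega)\quad\mbox{if }\alpha(\omega)\in S,\qquad
c(\omega\theta)=\alpha(\omega)\quad\mbox{if }\alpha(\omega)\in T.
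\]

Fix $s$ and $t$, and count the balls $\omega$ with $h(\omega\theta)=s$ and $c(\omega)=t$. There are $C(t,s)$ of these in $\alpha^{-1}(S)$. In $\alpha^{-1}(T)$, the two conditions say that $\omega\theta$ has holder $s$ and address $t$, so there are $A(s,t)$ of them. By (\ref{e:three}) the total is $1$. Hence $\theta$ is an alignment of $Y$.
\end{proof}

\section{Problems}\label{s:prob}

The main question remains open. By Theorem~\ref{t:two}(b), it can be put as follows.

\begin{problem}
Is every distribution in which each colour has at most one stray ball alignable?
\end{problem}

In Lemma~\ref{l:planar}, it is essential for the argument that the people lie on one face, since this is what makes their lists consecutive.

\begin{problem}
Is every distribution with planar support alignable? A first case is a support consisting of three paths with common ends, with trees attached.
\end{problem}

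Lemma~\ref{l:absorb} uses only colours with two holders, and it needs a large bond on each single edge of the forest.

\begin{problem}
Is there an absolute constant $C$ such that $X$ is alignable whenever
\[
\sum_{\lambda\in\Lambda}\min\bigl(X(D,\{\lambda\}),\,m-X(D,\{\lambda\})\bigr)\ge Cm
\]
for every non-empty proper subset $D$ of $I$?
\end{problem}

\begin{problem}
Does every distribution have an alignment in which every two people make $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$ swaps, as in Theorem~\ref{t:main}?
\end{problem}

\end{document}
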